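\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\Li}{\mathscr L}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\CSf}{\operatorname{CS}^{\flat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[Sharp bounds for constant slope families]{Sharp bounds for constant slope $p$-adic families of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergdall bounded the size of a constant slope $p$-adic family of eigenforms in terms of the slope and the $\Li$-invariant. Allowing families to ramify over weight space, we compute this size exactly for almost all $p$-newforms. The result holds for every prime, tame level and residual representation. We also find the optimal constant in the slope dependent bound, and we prove Bergdall's predicted formula for slope multiplicities in its main range.
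\end{abstract}
\maketitle

The aim of this article is to determine how far a $p$-adic family of modular forms extends before its slope changes. We first describe the results; the precise statements are in the text.

Let $f$ be an eigenform of weight $k$, level $\Gamma_1(N)\cap\Gamma_0(p)$ and slope $h=v(a_p(f))$, where $p\nmid N$. Bergdall \cite{Ber} studied the infimum $\CS(f)$ of the $r\geq0$ such that $f$ deforms to an analytic family of $q$-expansions of slope $h$ over the disc $v(k'-k)\geq r$. For $p>3$ and $f$ new at $p$ of large weight, his two bounds combine to
\begin{equation}\label{i:old}
\max\left(\left\lfloor\log_p\frac{\ceil{(p-3)h}-1}{3(p-1)}\right\rfloor,\ -v(\Li_f)\right)\leq\CS(f),
\end{equation}
where $\Li_f$ is the $\Li$-invariant. The first term is a lower bound for oldforms too. He gave numerical evidence that \eqref{i:old} is nearly tight, and he asked for a version that allows ramification over weight space.

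Write $\CSf(f)\leq\CS(f)$ for the radius obtained by allowing such ramification (Definition \ref{def:cs}). Our main result is the equality
\begin{equation}\label{i:main}
\CSf(f)=\max\left(\floor{\log_ph},\ -v(\Li_f)\right)
\end{equation}
(Theorem \ref{thm:new}). It holds for every $p$ and $N$, every $k$ in a set of density one, and every $p$-new $f$ of weight $k$ such that
\begin{equation}\label{i:range}
-v(\Li_f)\leq T_k+k^{1/3},\qquad\text{where } T_k=\frac{(p-1)(k-1)}{2(p+1)}.
\end{equation}
Condition \eqref{i:range} excludes at most $O(\log k)$ forms. If $p\geq5$ and $-v(\Li_f)\geq C(\log k)^2$, then every large weight is allowed. When the second term in \eqref{i:main} is the larger, we also compute Bergdall's own radius,
\begin{equation}\label{i:unram}
\CS(f)=-v(\Li_f)+2v(2),
\end{equation}
unless a second newform with the same $a_p$ has nearly the same $\Li$-invariant (Theorem \ref{thm:unram}).

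Our second result depends only on the slope. For $p\geq5$ and every eigenform of large slope $h$, we prove
\begin{equation}\label{i:slope}
\left\lfloor\log_p\left(h-C(\log h)^2\right)\right\rfloor\leq\CSf(f)\leq\CS(f)
\end{equation}
(Theorem \ref{thm:slope}). Thus the factor $\frac{p-3}{3(p-1)}$ in \eqref{i:old} becomes $1$, which is optimal for $\CSf$. A bound of this strength is derived in \cite[Section 8]{Ber} from a conjecture on crystalline representations, for even weights and locally reducible residual representations. For a typical pair of weight and slope, which covers oldforms, we again find the exact radius (Theorem \ref{thm:old}).

The closest earlier work is that of An \cite{An}. For $p\geq11$ and a locally reducible, very generic residual representation, An uses the ghost theorem of Liu--Truong--Xiao--Zhao \cite{LTXZ} to match the multiset of the $v(\Li_f)$ with a multiset of thresholds for Newton polygons, up to $O(\log k)$ exceptions. The relation with the radii of individual forms is left open there. See \cite{BP26} for related results under the same local hypothesis, \cite{GK} for lower bounds in small slope, and \cite{Eme} for an explicit $2$-adic family.

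Unlike \cite{Ber}, we compute no reductions of Galois representations. We show that the Newton polygon of $U_p$ agrees with an explicit polygon up to a small error. A Schwarz lemma then turns ``almost constant on a disc'' into ``constant on a smaller disc''. The explicit polygon is modelled on the ghost series of Bergdall--Pollack \cite{BP19}. The proof of the comparison adapts the corank argument of \cite{LTXZ} and two ideas of Liu--Wan--Xiao \cite{LWX}: estimates in a Mahler basis, and the use of the determinant on classical forms. The function $\lambda$ of Section \ref{sec:new} is akin to parameters in \cite{BGR,CGY}.

We do not prove \eqref{i:main} for every newform. The forms violating \eqref{i:range} are not covered, nor are those with $-v(\Li_f)<C(\log k)^2$ in a density zero set of weights. For $p=2,3$, all our results omit a set of weights of arbitrarily small measure.

\subsection*{Organization}
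Sections \ref{sec:schwarz} and \ref{sec:radii} are preliminary. Sections \ref{sec:model} through \ref{sec:anchor} estimate the Newton polygon. Section \ref{sec:slope} treats the slope dependent bounds and Section \ref{sec:new} treats newforms. Section \ref{sec:GM} concerns the multiplicities in \cite[Question 9.1]{Ber} and the optimality of \eqref{i:slope}.

\subsection*{Notations}
We work over $\C_p$, with $v(p)=1$, and put $D(s_0,r)=\{s: v(s-s_0)\geq r\}$. Radii are rational. The symbol $\log_p$ is the real logarithm to base $p$. Positive constants $C,c$, implied constants, and the meaning of ``large'' depend only on $p$, $N$ and, once it has been introduced in Section \ref{sec:anchor}, an integer $M$.

\section{A Schwarz lemma for discs with holes}\label{sec:schwarz}

Let $H\subset D(s_0,r)$ be finite, and choose $r_y>r$ for each $y\in H$. The \emph{holes} are the open discs $v(s-y)>r_y$. The \emph{outer boundary} is the set of $s$ with $v(s-y)=r$ for all $y\in H\cup\{s_0\}$. The \emph{inner boundary} is the set of $s$ that lie in no hole and satisfy $v(s-y)=r_y$ for some $y\in H$.

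\begin{lemma}\label{lem:schwarz}
Let $F_i$ be analytic functions on $D(s_0,r)\smallsetminus H$, let $\theta_i$ be real numbers, and put $\Theta(s)=\inf_i(v(F_i(s))+\theta_i)$. Suppose that $\Theta\geq-E$ on the outer boundary and $\Theta\geq-E'$ on the inner boundary, where $E'\geq E\geq0$. Let $L>2E$ and
\[
\Omega=\{s\in D(s_0,r+L): v(s-y)\leq r_y-L-E'+E\text{ for all }y\in H\}.
\]
If $\Theta\leq E$ at one point of $\Omega$, then $\Theta$ is constant on $\Omega$.
\end{lemma}
\begin{proof}
It suffices to show that $v(F_i(s)-F_i(s'))+\theta_i\geq L-E$ for $s,s'\in\Omega$. Any two holes are nested or disjoint. For a maximal hole, with center $y$, let $F_{i,y}$ be the sum of the principal parts of $F_i$ in it. This is the negative part of the Laurent expansion of $F_i$ at the edge of the hole. So, outside the hole,
\[
v(F_{i,y}(s))+\theta_i\geq-E'+r_y-v(s-y).
\]
The right side is at least $L-E$ on $\Omega$. As $\Omega$ is non-empty, the same is true on the outer boundary. Hence $F_i-\sum_yF_{i,y}$, which is analytic on $D(s_0,r)$, has Gauss valuation at least $-E-\theta_i$. Any two of its values on $D(s_0,r+L)$ therefore differ by an element of valuation at least $L-E-\theta_i$.
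\end{proof}

\section{Ramified families}\label{sec:radii}

Let $\mathcal C$ be the reduced eigencurve of tame level $N$ (\cite{CM,Buz}, \cite[Section 2]{Ber}), and let $\mathcal C(\Omega)$ be its part over a set of weights $\Omega$. The disc of radius $r\geq0$ about a weight $\kappa$ consists of the characters $z\mapsto\kappa(z)\exp(\varepsilon\log z)$ with $v(\varepsilon)\geq r$.

\begin{definition}\label{def:cs}
For $x\in\mathcal C$, let $\CSf(x)$ be the infimum of the radii of the discs $D$ about the weight of $x$ such that $v(a_p)$ is constant on some irreducible component of $\mathcal C(D)$ containing $x$.
\end{definition}

If the weight map is \'etale at $x$, requiring the component to map isomorphically to $D$ gives the radius $\CS(x)$, written $\CS^k$ in \cite{Ber}. So $\CSf(x)\leq\CS(x)$.

We use the following standard facts. The weight map and $a_p^{-1}$ define a finite map from the curve $\mathcal C$ onto a Fredholm hypersurface. The residual representation and the tame diamond eigenvalue $\langle p\rangle$ are locally constant. A point of weight $k\geq2$ and slope less than $k-1$ is classical \cite{Col}. At a $p$-new cuspform $f$ the weight map is \'etale \cite[Proposition 2.6]{Ber}, and by \cite[Corollaire 0.7]{Cz}
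\begin{equation}\label{eq:GS}
\Li_f=-2a_p^{-1}\,da_p/dk.
\end{equation}

\begin{lemma}\label{lem:onto}
Let $\Omega$ be a connected affinoid subdomain of weight space, and let $U$ be a union of irreducible components of $\mathcal C(\Omega)$ on which $v(a_p)$ is bounded. Then $U$ is finite and flat over $\Omega$. In particular, each connected component of $U$ maps onto $\Omega$.
\end{lemma}
\begin{proof}
The image of $U$ in $\Omega\times\mathbf A^1$ is closed and bounded, so it is closed in $\Omega\times\mathbf P^1$. Thus $U\to\Omega$ is proper with finite fibers. It is flat because $U$ is reduced of pure dimension one.
\end{proof}

It is convenient to use the coordinate $s=k-1$. Fix an integer $u$ and put
\[
D_0=D(u,6),\qquad\kappa_s(z)=z^{u-1}\exp((s-u)\log z)\quad(s\in D_0).
\]
Let $\Sigma$ be the set of positive integers $y\equiv u\bmod(p-1)p^6$. For $y\in\Sigma$ we have $\kappa_y(z)=z^{y-1}$. We identify $s\in D_0$ with the weight $z^2\kappa_s(z)$, so $y\in\Sigma$ is the classical weight $y+1$. Finitely many such discs cover the closure of the integer weights, and we may work in one of them.

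For $y\in\Sigma$ and $s\in D_0$ put $v_y(s)=v(s-y)-6\geq0$. If $y$ runs over the elements of $\Sigma$ in an interval of length $L$, then
\begin{equation}\label{eq:sum}
\sum_yv_y(s)\leq\max_yv_y(s)+L/64.
\end{equation}
Indeed, if $y_0$ attains the maximum then $v(s-y)\leq v(y-y_0)$ for the other $y$, and $v(x!)\leq x$.

\section{A model for $U_p$}\label{sec:model}

To construct the model, we replace $N$ by a multiple prime to $p$ if necessary and assume $N\geq4$. The groups
\[
\Gamma^+=\Gamma_1(N),\qquad\Gamma^-=\operatorname{diag}(1,p)\,\Gamma^+\operatorname{diag}(1,p)^{-1}
\]
are then free, and $\Gamma=\Gamma^+\cap\Gamma^-=\Gamma_1(N)\cap\Gamma_0(p)$ has index $p+1$ in each. Choose a bijection of left $\Gamma$-sets $\Gamma^+\simeq\Gamma^-$. This gives a set $\mathsf S$ with simply transitive actions of $\Gamma^+$ and $\Gamma^-$ that agree on $\Gamma$. Put $\mathsf F_0=\Z[\mathsf S]$ and let $\mathsf F_1$ be the kernel of the augmentation. Then $0\to\mathsf F_1\to\mathsf F_0\to\Z\to0$ is a finite free resolution for all three groups. Let $\mathsf F$ be either $\mathsf F_0$ or $\mathsf F_1$. Write $\rho$ for its rank over $\Z[\Gamma^\pm]$ and $d=(p+1)\rho$ for its rank over $\Z[\Gamma]$.

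Let $R=\mathcal O(D_0)$, with its Gauss valuation, and put $\{m\}=\floor{m/p^6}!$. Counting multiples of $p,\dots,p^6$ among $m$ consecutive integers gives, for $l\in\Z$,
\begin{equation}\label{eq:binom}
v\binom{s-l}{m}\geq-v(\{m\})\geq-m/64\qquad\text{in }R.
\end{equation}
Put $\mathsf X^+=\Z_p\times\Z_p^\times$ and $\mathsf X^-=\Z_p^\times\times p\Z_p$, regarded as sets of column vectors. Consider functions $\varphi:\mathsf X^\pm\to R$ that are homogeneous under $\Z_p^\times$ with character $\kappa_s$. The \emph{coordinate} of $\varphi$ is $\varphi(z,1)$ on $\mathsf X^+$ and $\varphi(1,pz)$ on $\mathsf X^-$. Let $\mathcal A^\pm$ be the space of those $\varphi$ whose coordinate lies in $R\langle z\rangle$.

The rule $(g\varphi)(\mathbf x)=\varphi(g^{-1}\mathbf x)$ defines an action of $\Gamma$ on $\mathcal A^\pm$, and a map $\mathcal A^+\to\mathcal A^-$ for $g\in\Gamma^+\smallsetminus\Gamma$. For $g\in\Gamma^-\smallsetminus\Gamma$, define $\mathcal A^-\to\mathcal A^+$ by $(g\varphi)(\mathbf x)=\varphi(pg^{-1}\mathbf x)$. In coordinates, the last two maps have the form
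\begin{equation}\label{eq:entry}
\varphi(z)\mapsto\kappa_s(x_3+x_4w)\,\varphi\Bigl(\frac{x_1+x_2w}{x_3+x_4w}\Bigr),\qquad w=pz,\quad x_i\in\Z_p,\quad x_3\in\Z_p^\times.
\end{equation}
They are compact, by \eqref{eq:binom}. Define $\bU_\pm:\Hom_\Gamma(\mathsf F,\mathcal A^\pm)\to\Hom_\Gamma(\mathsf F,\mathcal A^\mp)$ by
\[
\bU_\pm\phi=\sum_{g\in\Gamma^\pm/\Gamma,\ g\notin\Gamma}g\circ\phi\circ g^{-1}.
\]
Let $\bU$ be the resulting operator on the direct sum of the two spaces, which is $R\langle z\rangle^{2d}$. Put
\[
P(s,t)=\det(1-t\bU)=\sum_iP_i(s)t^i.
\]

Let $y\in\Sigma$, and let $V_y$ be the space of homogeneous polynomials of degree $y-1$. At $s=y$, the operator $\bU$ preserves $\Hom_\Gamma(\mathsf F,V_y)^2$. There we have
\begin{equation}\label{eq:lowrank}
\bU_+=E_+-1,\qquad\bU_-=p^{y-1}(E_--1),
\end{equation}
where $E_\pm$ is the trace map to $\Hom_{\Gamma^\pm}(\mathsf F,V_y)$. It has rank at most $\rho y$.

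For $x\in\mathcal C$ put $a(x)=a_p(x)/\sqrt{\langle p\rangle(x)}$, with a locally constant choice of square root.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item For $y\in\Sigma$, the function $P$ vanishes to order at least $(p-1)\rho y$ at both points $(y,\pm p^{-(y-1)/2})$.
\item If $\mathsf F=\mathsf F_1$ and $x\in\mathcal C$ has weight $s\in D_0$, then $P(s,a(x)^{-1})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\ker E_+\cap\ker E_-$ has dimension at least $dy-2\rho y=(p-1)\rho y$. By \eqref{eq:lowrank}, the kernel of $1-t\bU$ has at least this dimension at both points. This proves (1).

The cokernel of $\Hom_\Gamma(\mathsf F_0,V_y)\to\Hom_\Gamma(\mathsf F_1,V_y)$ is $H^1(\Gamma,V_y)$. Recall that the trace to level $N$, minus the identity, is the composite of $U_p$ with an Atkin--Lehner operator, suitably normalized. By the Eichler--Shimura isomorphism, therefore,
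\begin{equation}\label{eq:ES}
\det\bigl(1-t\,\bU_-\bU_+\mid H^1(\Gamma,V_y)\bigr)=\det\bigl(1-t\langle p\rangle^{-1}U_p^2\mid M_{y+1}(\Gamma)\oplus S_{y+1}(\Gamma)\bigr).
\end{equation}
So (2) holds at the classical points over $\Sigma$. These are Zariski dense in $\mathcal C(D_0)$, since the image of an irreducible component omits only finitely many points of $D_0$.
\end{proof}

\section{Divisibility of the Fredholm coefficients}\label{sec:div}

For an integer $n\geq1$ and $y\in\Sigma$, put
\[
(e_n(y),o_n(y))=\begin{cases}(1,\,-2\rho y)&\text{if }2n\leq y<(p+1)n,\\(-1,\,2p\rho y)&\text{if }(p+1)n/p<y<2n,\\(0,0)&\text{otherwise.}\end{cases}
\]
Let $\Sigma_n$ be the set where $e_n\neq0$. With $q=p^7$, define
\begin{align*}
\sigma_n(s)&=(1-q^{-1})n+\sum_{y\in\Sigma_n}e_n(y)v_y(s),\\
\gamma_n(s)&=-(1-q^{-1})dn^2+\sum_{y\in\Sigma_n}o_n(y)v_y(s).
\end{align*}
We will see that $i\mapsto\gamma_n(s)+i\sigma_n(s)$ is nearly tangent to the Newton polygon of $P(s,t)$ at $i=2dn$.

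\begin{proposition}\label{prop:div}
Let $B\geq1$ and $s\in D_0$. If $v(s-y)\leq B+|y-2n|/32$ for all $y\in\Sigma_n$, then for all $i$
\[
v(P_i(s))\geq\gamma_n(s)+i\sigma_n(s)+c(i-2dn)^2-CB^2.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: a first basis.} The polynomials $(z)_m=z(z-1)\cdots(z-m+1)$ form an orthonormal basis of $R\langle z\rangle$. Put $\beta(m)=v(\floor{m/q}!)$. We claim that the coefficient of $(z)_m$ in the image of $(z)_{m'}$ under \eqref{eq:entry} has valuation at least
\begin{equation}\label{eq:halo}
m-\floor{m/q}-\beta(m)+\beta(m').
\end{equation}
Let $\mathcal P$ be the ring of series $\sum r_mw^m/\{m\}$ with $r_m\in R$ and $v(r_m)\geq0$. It contains $\Z_p[\![w]\!]$, and it contains $\kappa_s(x_3+x_4w)$ by \eqref{eq:binom}. Legendre's formula shows that $\{l\}/\{m\}$ divides $l!/m!$ in $\Z_p$ for $m\leq l$.

Let $z'\in\Z_p[\![w]\!]$ and $l=\floor{m'/p}$. Then $(z')_{m'}$ is divisible in $\Z_p[\![w]\!]$ by a product $\prod_{0\leq j<l}(w'+x-pj)$ with $w'\in w\Z_p[\![w]\!]$ and $x\in p\Z_p$. This product is $l!$ times the coefficient of $X^l$ in
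\[
(1+pX)^{x/p}\exp\bigl(w'\log(1+pX)/p\bigr).
\]
So it lies in $\sum_{m\leq l}(l!/m!)\Z_p(w')^m\subset\{l\}\mathcal P=p^{\beta(m')}\mathcal P$. Next, the identity
\[
e^{wX}=\sum_m\frac{p^m(z)_m}{m!}\Bigl(\frac{e^{pX}-1}{p}\Bigr)^m
\]
shows that $w^l\in\sum_{m\leq l}(l!/m!)\Z_p\,p^m(z)_m$ for every $l$. Hence the coefficient of $(z)_m$ in an element of $\mathcal P$ has valuation at least $m-v(\{m\})=m-\floor{m/q}-\beta(m)$. The claim follows.

\emph{Step 2: a basis adapted to all classical weights at once.} For integers $x\geq0$ write
\[
\Phi(x,z)=\prod_{0\leq j<x}(1-jpz)=\sum_l\Phi_l(x)(pz)^l.
\]
Each $\Phi_l$ is an integer valued polynomial of degree at most $2l$. By \eqref{eq:binom}, $\Phi(s-1-m,z)$ is an element of $R\langle z\rangle$ with constant term $1$, whose $l$-th coefficient has valuation at least $3l/4$. Put
\[
b_m=(z)_m\,\Phi(s-1-m,z).
\]
Expand the second factor in the polynomials $(z-m)_l$. We get $b_m=\sum_{l\geq0}Q_{m+l,m}(z)_{m+l}$, where $Q_{m,m}$ is a unit of valuation zero and $v(Q_{m+l,m})\geq3l/4$. The triangular matrix $Q^{-1}$ satisfies the same bounds, so the $b_m$ form an orthonormal basis.

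If $s=y\in\Sigma$ and $m<y$, then the polynomial
\[
\prod_{0\leq j<m}(X_1-jX_2)\prod_{0\leq j<y-1-m}(X_2-jpX_1)\in V_y
\]
has coordinate $b_m$ on $\mathsf X^+$ and coordinate $p^{y-1-m}b_{y-1-m}$ on $\mathsf X^-$.

Index the resulting basis of $R\langle z\rangle^{2d}$ by triples $\iota$ consisting of a sign, an element of a $\Z[\Gamma]$-basis of $\mathsf F$, and a degree $m(\iota)\geq0$. Up to sign, $P_i$ is the sum of the principal minors $\Delta_I$ of $\bU$ with $\#I=i$. Fix such an $I$. Let $I^*$ be its symmetric difference with the set of the $2dn$ indices of degree less than $n$. Put $|\iota|=|m(\iota)+\frac12-n|$ and $\|I\|=\sum_{\iota\in I^*}|\iota|$. Then
\begin{equation}\label{eq:energy}
\sum_{\iota\in I}\bigl(m(\iota)+\tfrac12\bigr)=in-dn^2+\|I\|,\qquad(i-2dn)^2\leq(\#I^*)^2\leq8d\,\|I\|.
\end{equation}

\emph{Step 3: the Gauss valuation of $\Delta_I$.} If $A$ is the matrix of $\bU$ in the first basis, the new matrix is $Q^{-1}(AQ)$. The entries of $AQ$ still satisfy \eqref{eq:halo}, because $\beta$ is non-decreasing. Expand $\Delta_I$ by the Cauchy--Binet formula. An intermediate index set $I'$ contributes only if some bijection $I\to I'$ raises no degree. In that case $\|I'\|\leq\|I\|$, the terms involving $\beta$ have non-negative sum, and the contribution has valuation at least
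\[
\tfrac34(\|I\|-\|I'\|)+\sum_{\iota\in I'}\bigl(m(\iota)-\floor{m(\iota)/q}\bigr).
\]
The function $m-\floor{m/q}-(1-q^{-1})(m+\frac12)$ is periodic with mean zero. By \eqref{eq:energy}, the last sum is thus $(1-q^{-1})(in-dn^2+\|I'\|)+O(1+\|I\|^{1/2})$. Therefore, in $R$,
\begin{equation}\label{eq:gauss}
v(\Delta_I)\geq(1-q^{-1})(in-dn^2)+\tfrac12\|I\|-C.
\end{equation}

\emph{Step 4: the zeros of $\Delta_I$.} Let $y\in\Sigma_n$. If $m(\iota)<y$, let $\bar\iota$ be obtained from $\iota$ by changing the sign and replacing the degree by $y-1-m(\iota)$. By \eqref{eq:lowrank} and Step 2, at $s=y$ the columns $\iota$ of degree less than $y$ agree with those of a matrix of rank at most $2\rho y$, except in the positions $(\bar\iota,\iota)$. So $\Delta_I$ vanishes at $y$ to order at least $\nu-2\rho y$, where
\[
\nu=\#\{\iota\in I:m(\iota)<y,\ \bar\iota\notin I\}=\#\{\iota\notin I:m(\iota)<y,\ \bar\iota\in I\}.
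\]
Let $\nu_y$ be the number of $\iota\in I^*$ with $|\iota|\geq|y-2n|/2$. The values of $m+\frac12$ at $\iota$ and $\bar\iota$ have mean $y/2$. Suppose $y\geq2n$. Then $\nu_y$ counts every $\iota\in I$ of degree at least $y$, and a member of every pair $\{\iota,\bar\iota\}\subset I$. So $\nu\geq i-2\nu_y$. Suppose $y<2n$. Then $\nu_y$ counts a member of every pair disjoint from $I$. So $\nu\geq2dy-i-2\nu_y$. In both cases the order of vanishing is at least $o_n(y)+ie_n(y)-2\nu_y$.

Dividing by $(s-y)/p^6$ preserves the Gauss valuation. Hence \eqref{eq:gauss} gives
\[
v(\Delta_I(s))\geq\gamma_n(s)+i\sigma_n(s)+\tfrac12\|I\|-C-2\sum_{\iota\in I^*}\ \sum_{y\in\Sigma_n,\ |y-2n|\leq2|\iota|}v_y(s).
\]
By \eqref{eq:sum} and the hypothesis, the inner sum is at most $B+|\iota|/8$. Finally, \eqref{eq:energy} shows that $\frac14\|I\|-2B\,\#I^*\geq c(i-2dn)^2-CB^2$.
\end{proof}

\section{Sharpness of the divisibility}\label{sec:anchor}

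Proposition \ref{prop:div} is sharp at $s=n$, as the next lemma shows.

\begin{lemma}\label{lem:anchor}
If $n\in D_0$ is a positive integer, then $v(P_i(n))\leq\gamma_n(n)+i\sigma_n(n)+C$ for some $i$.
\end{lemma}
\begin{proof}
Let $\omega$ be the Teichm\"uller character modulo $p$. Then $\kappa_n(z)=z^{n-1}\omega(z)^j$, where $1\leq j\leq p-1$ and $j\equiv u-n\bmod p-1$. By \eqref{eq:entry}, at $s=n$ the operator $\bU$ preserves the $2dn$-dimensional space where all coordinates are polynomials of degree less than $n$. Let $\Delta$ be its determinant there.

Choose representatives $g$ for $\Gamma^+/\Gamma$. Their first columns $\mathbf x_g$ represent $\mathbf P^1(\F_p)$. Let $\mathsf f$ run over a $\Z[\Gamma^+]$-basis of $\mathsf F$. An element $\phi$ of the source of $\bU_+$ is described by the functions $g\phi(g^{-1}\mathsf f)$. Each of these is $\omega(\det(\mathbf x_g,\cdot))^j$ times a homogeneous polynomial of degree $n-1$. So, up to integral changes of basis, $\bU_+$ is a composite of two maps. The first is a sum of $\rho n$ copies of the matrix
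\[
W_j=\bigl(\omega(\det(\mathbf x_g,\mathbf x_{g'}))^j\bigr)_{g,g'},
\]
with zeros on the diagonal. The second is a sum of $d$ copies of the change of coordinate $\varphi(z,1)\mapsto\varphi(1,pz)$, whose determinant is $\pm p^{n(n-1)/2}$.

We claim that $v(\det W_j)=p-j$. If $j=p-1$, all entries off the diagonal are $1$ and the determinant is $\pm p$. Otherwise, orthogonality of characters gives $W_jW_{-j}^{t}=p$, so the elementary divisors of $W_j$ divide $p$. Its rank modulo $p$ is $j+1$, since the $j$-th powers of the linear forms over $\F_p$ span the forms of degree $j$. This proves the claim. Conjugation by $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ gives the same description of $\bU_-$. Thus
\begin{equation}\label{eq:det}
v(\Delta)=dn(n-1)+2\rho n(p-j)=dn^2+\rho n(p-1-2j).
\end{equation}

Write $x_+=\max(x,0)$. For $y=n+x\in\Sigma$ with $x>0$, we have
\[
o_n(y)+2dn\,e_n(y)=2\rho\bigl((pn-x)_+-(p+1)(n-x)_++(n-px)_+\bigr).
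\]
Let $S_l=\sum(n-p^lx)_+$, summed over $x>0$ with $x\equiv j\bmod p-1$. Then
\[
\sum_{y\in\Sigma_n}\bigl(o_n(y)+2dn\,e_n(y)\bigr)v_y(n)=2\rho\sum_{l>6}\bigl(pS_{l-1}-(p+1)S_l+S_{l+1}\bigr)=2\rho(pS_6-S_7).
\]
For $l=6,7$ we have $S_l=\frac{n^2}{2(p-1)p^l}+n\bigl(\frac12-\frac j{p-1}\bigr)+O(1)$. So the right side is $dn^2/q+\rho n(p-1-2j)+O(1)$. Comparing with \eqref{eq:det},
\[
v(\Delta)=\gamma_n(n)+2dn\,\sigma_n(n)+O(1).
\]
Finally, $P(n,t)$ is the product of a polynomial with leading term $\Delta t^{2dn}$ and an entire series with constant term $1$. Hence $\min_i(v(P_i(n))-i\alpha)\leq v(\Delta)-2dn\alpha$ for all $\alpha$. Take $\alpha=\sigma_n(n)$.
\end{proof}

We now transport this to other weights. Fix a large integer $M$, and put $J=M^3$ and $\delta=10^{-4}$. If $p\geq5$, let $\mathcal G=\Z_p$. If $p=2$ or $3$, let
\[
\mathcal G=\{s\in\Z_p:v(s+x)\leq M\text{ for all integers }x\text{ with }|x|\leq160J\}.
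\]
This is a union of classes modulo $p^{M+1}$, and its measure tends to $1$ as $M\to\infty$. Fix a constant $K$ that is large in terms of $M$.

\begin{definition}\label{def:good}
Let $s\in D_0$, $B\geq1$ and $n>KB$. The triple $(s,n,B)$ is \emph{good} if $D(s,2J)$ meets $\mathcal G$ and the following hold.
\begin{enumerate}
\item[(a)] $v(s-y)\leq B+\delta|y-2n|$ for all $y\in\Sigma_n$.
\item[(b)] $v(x)\leq B+\delta|x-n|$ for all integers $x\geq1$.
\item[(c)] If $y\in\Sigma$, $v(s-y)>B$ and $|n'-n|\leq KB$, then $e_{n'}(y)=e_n(y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:choose}
If $(s,n,B)$ is good, there is an integer $n'\in D(s,2J)$ with $|n'-n|\leq KB$ such that every $y\in\Sigma_{n'}$ has the following properties.
\begin{enumerate}
\item If $v(n'-y)>M$, then $|y-2n'|>160J$.
\item If $b=\max(v(s-y),v(n'-y))$ exceeds $4J$, then $|y-2n'|\geq64b$.
\end{enumerate}
\end{lemma}
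\begin{proof}
If $y=2n'+x$ violates (1), then $|x|\leq160J$ and $v(s+x)>M$. For $p\leq3$ there is no such $x$. For $p\geq5$ there is at most one, and we can choose the class of $n'$ modulo $p-1$ so that $2n'+x\notin\Sigma$. So (1) holds on a progression with difference $\Lambda=(p-1)p^{2J}$. This gives at least $2KB/\Lambda-1$ candidates.

Suppose that a candidate violates (2) with $b=v(s-y)$. By (a) and (c), we have $b\leq B+\delta(64b+2KB)$. Thus $b\leq b_0:=2B+4\delta KB$, and all such $y$ lie in an interval of length $5KB$. Each rules out at most $1+64b/\Lambda$ candidates. Let $y_0$ be one with $b$ maximal. For the others $4J<b\leq v(y-y_0)$, so their values of $b$ have sum at most
\[
10KB\sum_{l>4J}lp^{-l}\leq10KBp^{-3J}.
\]
If instead $b=v(n'-y)$, we argue in the same way with the integer $x=y-n'\geq1$, using (b). Each such $x$ rules out at most $1+128b/\Lambda$ candidates. In total we lose at most $2+192b_0/\Lambda+2000KBp^{-3J}$ candidates. This is less than $2KB/\Lambda-1$ when $M$, and then $K$, are large.
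\end{proof}

For real $\alpha$, put
\[
\mathcal V(s,\alpha)=\min_i\bigl(v(P_i(s))-i\alpha\bigr)=\sum_a\min(0,v(a)-\alpha),
\]
where $a$ runs over the non-zero eigenvalues of $\bU$ at $s$.

\begin{theorem}\label{thm:polygon}
If $(s,n,B)$ is good and $\zeta$ is real, then
\[
\mathcal V(s,\sigma_n(s)+\zeta)=\gamma_n(s)-2dn\zeta+O\bigl((B+|\zeta|)^2\bigr),
\]
and every index attaining the minimum is $2dn+O(B+|\zeta|)$. The lower bound for $\mathcal V$ needs only the hypothesis of Proposition \ref{prop:div}.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:div}, it suffices to find one index $i=2dn+O(B)$ with
\begin{equation}\label{eq:want}
v(P_i(s))\leq\gamma_n(s)+i\sigma_n(s)+O(B^2).
\end{equation}
Choose $n'$ by Lemma \ref{lem:choose}, and let $i$ be given by Lemma \ref{lem:anchor} for $n'$. Divide $P_i$ by a constant and by powers of the linear functions vanishing on $\Sigma_{n'}$, to get a function $F$ with $v(F)=v(P_i)-\gamma_{n'}-i\sigma_{n'}$.

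In $D(n',J)$, make holes at the points $y\in\Sigma_{n'}$, with $r_y=|y-2n'|/32$. By Lemma \ref{lem:choose}, both $v(s-y)$ and $v(n'-y)$ are at most $r_y-J$ for these $y$. By part (1) of that lemma, Proposition \ref{prop:div} applies outside the holes with $(n',M)$ in place of $(n,B)$. It gives $v(F)\geq c(i-2dn')^2-CM^2$ there, whereas $v(F(n'))\leq C$. These constants do not depend on $M$. So $i=2dn'+O(M)$. Since $J=M^3>2CM^2$, Lemma \ref{lem:schwarz} with $L=J$ gives $v(F(s))=v(F(n'))\leq C$.

It remains to compare $\gamma_{n'}(s)+i\sigma_{n'}(s)$ with $\gamma_n(s)+i\sigma_n(s)$. The terms not involving $y$ differ by $(1-q^{-1})(n'-n)(i-dn-dn')=O(B^2)$. The coefficient of $v_y(s)$ changes only if $e_{n'}(y)\neq e_n(y)$, and then it changes by $O(B)$. Such $y$ lie in three intervals of length $O(B)$, and they satisfy $v(s-y)\leq B$ by (c). So \eqref{eq:want} follows from \eqref{eq:sum}.
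\end{proof}

\section{The optimal slope dependent bound}\label{sec:slope}

Take $\mathsf F=\mathsf F_1$ in this section. For $y_0\in\Sigma_n$, let $\sigma_n^*(y_0)$ be the value of $\sigma_n$ at $y_0$ with the term $y=y_0$ omitted. Put
\begin{equation}\label{eq:XY}
\xi=\frac{y_0-2n}{p-1},\qquad X=n-\xi,\qquad Y=n+p\xi.
\end{equation}
An element $y=y_0+(p-1)x$ of $\Sigma$ has $e_n(y)=1$ if $-\xi\leq x<X$, and $e_n(y)=-1$ if $-Y/p<x<-\xi$.

\begin{lemma}\label{lem:center}
Let $B\geq1$. Suppose that $v(x)\leq B$ for every non-zero integer $x$ with $|x|\leq|\xi|$, and for every integer in the closed interval between $X$ and $Y$. Then $\sigma_n^*(y_0)=n+O(B)$.
\end{lemma}
\begin{proof}
For $t\geq0$ put $S(t)=\sum_{0<x\leq t}(v(x)-6)_+=\sum_{l>6}\floor{t/p^l}$, and put $S(-t)=-S(t)$. Then
\[
\sigma_n^*(y_0)=(1-q^{-1})n+S(X)+2S(\xi)-S(Y/p)+O(B).
\]
We have $S(Y/p)=S(Y)-\floor{Y/q}$. Up to $O(B)$, the hypothesis gives $S(\xi)=\xi/((p-1)p^6)$ and $S(Y)-S(X)=(p+1)\xi/((p-1)p^6)$. So the total is $n+(Y-n-p\xi)/q+O(B)=n+O(B)$.
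\end{proof}

\begin{proposition}\label{prop:monomial}
There is a constant $C_1$ with the following property. Let $(s_0,n,B)$ be good, with $B$ an integer. Let $Z\geq B$, $L=\ceil{C_1Z^2}$, $H=\Sigma_n\cap D(s_0,B)$, and
\[
\Omega=\{s\in D(s_0,B+L):v(s-y)\leq|y-2n|/32-L\text{ for all }y\in H\}.
\]
Assume $s_0\in\Omega$. If $|v(a_p)-\sigma_n|<Z$ at one point of a connected component of $\mathcal C(\Omega)$, then $v(a_p)-\sigma_n$ is constant on that component.
\end{proposition}
\begin{proof}
For $|\zeta|\leq Z$, the function $\Theta(s)=\mathcal V(s,\sigma_n(s)+\zeta)-\gamma_n(s)+2dn\zeta$ on $D(s_0,B)$ has the form considered in Lemma \ref{lem:schwarz}. Take $r_y=|y-2n|/32$. Theorem \ref{thm:polygon} supplies the required bounds, with $E=E'=O(Z^2)$. So $\Theta$ is constant on $\Omega$.

As a function of $\zeta$, it has its corners at the numbers $v(a)-\sigma_n(s)$. By Lemma \ref{lem:model}(2), the function $v(a_p)-\sigma_n$ on $\mathcal C(\Omega)$ therefore takes only finitely many values in $(-Z,Z)$. But it is the valuation of an analytic function, so its values on a connected component form an interval in $\mathbf Q$.
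\end{proof}

\begin{theorem}\label{thm:slope}
There is a constant $C$ such that every point $x\in\mathcal C$ of weight $s_0\in\mathcal G\cap D_0$ and large slope $h$ satisfies
\[
\left\lfloor\log_p\left(h-C(\log h)^2\right)\right\rfloor\leq\CSf(x).
\]
\end{theorem}
\begin{proof}
Let $m$ be the left side. Suppose that an irreducible component $U$ of $\mathcal C(D(s_0,m))$ has constant slope $h$. There is a $y\in\Sigma\cap D(s_0,m)$ with
\[
2h+\tfrac12C(\log h)^2\leq y\leq(p+1)h-\tfrac12C(\log h)^2,
\]
since this interval has length at least $(p-1)p^m$. Note that $y\in\mathcal G$. Put $B=\ceil{2\log_ph}$. No other element of $\Sigma$ below $(p+2)h$ lies in $D(y,B)$. So if $n\leq h$ and $e_n(y)=1$, Lemma \ref{lem:center} gives
\[
\sigma_n(s)=\sigma_n^*(y)+v_y(s)=n+v(s-y)+O(B)\qquad\text{on }D(y,B).
\]
Choose $Z=O(B)$ that exceeds both $B$ and the size of this error term plus one. Let $L=\ceil{C_1Z^2}$, $r=B+L$ and $n=\floor h-r$. Then $r=O((\log h)^2)$, independently of $C$. Choose $s_1$ with $v(s_1-y)=r$.

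If $C$ is large, then $e_n(y)=1$ and $(s_1,n,B)$ is good. The set $\Omega$ of Proposition \ref{prop:monomial} is then an annulus $r\leq v(s-y)\leq r'$ with $r'>r$. By Lemma \ref{lem:onto}, a connected component of the part of $U$ over $\Omega$ maps onto $\Omega$. Since $|h-\sigma_n(s_1)|<Z$, the function $h-\sigma_n$ is constant on it. This is absurd, as $v(s-y)$ is not constant on $\Omega$.
\end{proof}

For most pairs of a weight and a slope, the same method gives the exact radius.

\begin{theorem}\label{thm:old}
Let $x\in\mathcal C$ have weight $s_0\in\mathcal G\cap D_0$ and large slope $h$. Put $B=\ceil{(\log h)^{1/3}}$ and
\[
m=\max\{v(s_0-y):y\in\Sigma,\ (p+1)h/p<y<(p+1)h\}.
\]
Assume that
\begin{enumerate}
\item no integer within $(\log h)^3$ of $h$ is divisible by $p^B$,
\item no integer within $(\log h)^3$ of $(p+1)h/p$, $2h$ or $(p+1)h$ is congruent to $s_0$ modulo $p^B$, and
\item $m\leq(\log h)^2$.
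\end{enumerate}
Then $\CSf(x)=m$.
\end{theorem}
\begin{proof}
Let $y_0$ attain the maximum. Maximality forces $p^{m+1}\geq(p+1)h/p$. So $v(y-y_0)=v(s_0-y)\leq m$ for the other $y\in\Sigma$ in the interval.

For $|n-h|\leq(\log h)^{5/2}$, the hypotheses show that $(s_0,n,B)$ is good and that $\sigma_{n+1}(s_0)-\sigma_n(s_0)=O(B)$. By Lemma \ref{lem:center}, we also have
\[
\sigma_n(s_0)=\sigma_n^*(y_0)\pm(m-6)=n+O((\log h)^2).
\]
Hence one such $n$ satisfies $\sigma_n(s_0)=h+O(B)$. Apply Proposition \ref{prop:monomial} with $Z=O(B)$. Since $L=o(\log h)$, the set $\Omega$ contains the connected affinoid
\[
\Omega'=\{s\in D(s_0,m):v(s-y)\leq m+1\text{ for all }y\in H\}.
\]
So $v(a_p)-\sigma_n$ is constant on the connected component of $x$ in $\mathcal C(\Omega')$.

If $r>m$, then $D(s_0,r)\subset\Omega'$ and $\sigma_n$ is constant on this disc. Thus $\CSf(x)\leq m$. On the other hand, $\sigma_n(s)=\sigma_n(s_0)\pm1$ when $v(s-y_0)=m+1$. By Lemma \ref{lem:onto}, no irreducible component through $x$ over $D(s_0,m)$ has constant slope.
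\end{proof}

\begin{remark}
For each $s_0$, conditions (1) and (2) hold for all real $h$ outside a set of density zero. Condition (3) is automatic for an integer weight $k$ with $(p+1)h\leq k-1\leq h^{10}$.
\end{remark}

\section{Newforms and $\Li$-invariants}\label{sec:new}

Let $k$ be a large integer with $k-1\in\mathcal G$. Choose $u$ so that $y_0=k-1\in\Sigma$, and put
\[
h=\frac{k-2}2,\qquad\ell=\floor{\log_ph},\qquad\varepsilon=s-y_0,\qquad\mu=(p-1)\rho y_0.
\]

\begin{definition}
The weight $k$ is \emph{typical} if no integer within $(\log k)^3$ of $h$ has valuation at least $(\log k)^{1/3}$.
\end{definition}

Typical weights have density one. Let $C_2$ be a large constant. We consider a real number $T$, and an integer $B$, in one of two cases:
\begin{enumerate}
\item[(I)] $C_2(\log k)^2\leq T\leq T_k+k^{1/3}$, and $B=\ceil{2\log_pk}$;
\item[(II)] $k$ is typical, $\ell\leq T<C_2(\log k)^2$, and $B=\ceil{(\log k)^{1/3}}$.
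\end{enumerate}
Let $H$ be the set of $y=y_0+(p-1)x$, where $x$ is a non-zero multiple of $p^B$ with $-h/p\leq x\leq h$. Let $e(y)$ be the sign of $x$. In case (I) the set $H$ is empty. Define
\[
\eta(s)=p^h\prod_{y\in H}\Bigl(\frac{s-y}{y_0-y}\Bigr)^{e(y)},
\]
\[
\Omega_T=\{s\in D(y_0,\ceil{T/2}):v(s-y)\leq\ell+1\text{ for all }y\in H\}.
\]
We have $v(y-y_0)\leq\ell$ on $H$, so $v(\eta)=h$ wherever $v(\varepsilon)>\ell$. To a non-zero eigenvalue $a$ of $\bU$ at a weight $s\notin H\cup\{y_0\}$, we attach
\[
A=\frac a{\eta(s)},\qquad\lambda=\frac{A^{-1}-A}{\varepsilon}.
\]
Finally, put $T'=\min(T,T_k-2KB)$.

\begin{proposition}\label{prop:lambda}
Let $\mathsf F$ be $\mathsf F_0$ or $\mathsf F_1$. The multiset of values of $-v(\lambda)$ in $(T,T+2)$ is finite and independent of $s\in\Omega_T\smallsetminus\{y_0\}$. The number of eigenvalues with $-v(\lambda)\leq T$ is also independent of $s$, and it equals $4dT'+O(B+T-T')$.
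\end{proposition}
\begin{proof}
Put $n_1=\floor{y_0/2-T'}$ and $n_2=y_0-n_1$. Since $y_0/2-T_k=y_0/(p+1)$, we have $e_n(y_0)=1$ for $|n-n_1|\leq KB$ and $e_n(y_0)=-1$ for $|n-n_2|\leq KB$. For all these $n$,
\begin{equation}\label{eq:stable}
\Sigma_n\cap D(y_0,B)=H\cup\{y_0\},\qquad e_n=e\text{ on }H,
\end{equation}
and the hypothesis of Lemma \ref{lem:center} holds. In case (I) this is because $p^B\geq k^2$. In case (II), the numbers $\xi$, $X-h$ and $Y-h$ of \eqref{eq:XY} are $O((\log k)^2)$, and we use that $k$ is typical.

Let $G(s)=\prod_{y\in H}(s-y)^{o_{n_1}(y)}$. Treat $\lambda$ as a variable, and let $\tau_1,\tau_2$ be the roots of $\tau^2-\varepsilon\lambda\tau-1$. Put
\[
\mathcal N(s,\lambda)=\frac{P(s,\tau_1/\eta)\,P(s,\tau_2/\eta)}{\varepsilon^{2\mu}G^2}=\varepsilon^{-2\mu}G^{-2}\prod_a(1-A^2-\varepsilon\lambda A).
\]
This is entire in $\lambda$, and for $s\neq y_0$ its zeros are the numbers $\lambda$ defined above. The numerator is an analytic function of $\varepsilon$ and $\varepsilon\lambda$. By Lemma \ref{lem:model}(1), it vanishes to order at least $2\mu$ at the origin. So the coefficients of $\mathcal N$ in $\lambda$ are analytic on $D(y_0,B)\smallsetminus H$, \emph{including at $y_0$}.

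Fix $\theta\in[T,T+2]$, and let $\Theta(s)$ be the Gauss valuation of $\mathcal N(s,\cdot)$ at $v(\lambda)=-\theta$. If $v(\varepsilon)\leq\theta$, computing factor by factor gives
\[
\Theta(s)=\mathcal V(s,\alpha_1)+\mathcal V(s,\alpha_2)-2\mu v(\varepsilon)-2v(G),
\]
where $\alpha_1=v(\eta)-\theta+v(\varepsilon)$ and $\alpha_2=v(\eta)+\theta-v(\varepsilon)$. On $D(y_0,B)$, it follows from \eqref{eq:stable} that
\begin{align*}
\sigma_{n_j}(s)&=\sigma_{n_j}^*(y_0)+v(\eta)-h+e_{n_j}(y_0)(v(\varepsilon)-6),\\
\gamma_{n_1}(s)+\gamma_{n_2}(s)&=2\mu v(\varepsilon)+2v(G)+\text{constant}.
\end{align*}
So $\zeta_j=\alpha_j-\sigma_{n_j}(s)$ does not depend on $s$. It is $O(B+T-T')$ by Lemma \ref{lem:center}. After adding a constant to $\Theta$, we have
\[
\Theta(s)=\sum_{j=1,2}\bigl(\mathcal V(s,\sigma_{n_j}(s)+\zeta_j)-\gamma_{n_j}(s)+2dn_j\zeta_j\bigr)\qquad\text{if }v(\varepsilon)\leq\theta.
\]

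We apply Lemma \ref{lem:schwarz} on $D(y_0,B)$, with $r_y=\ceil{(\log k)^3}$ for $y\in H$. Take an integer $E=O((B+T-T')^2)$ that bounds the sum of the two error terms in Theorem \ref{thm:polygon}, and put $L=3E$. Then $B+L\leq\delta T'$. This holds in case (I) because $C_2$ is large and $T=T'$ unless $T'=T_k-2KB$. It holds in case (II) because $B^2=o(\ell)$. There are three hypotheses to check.

On the outer boundary, $v(s-y)\leq B$ for all $y\in\Sigma_{n_j}$. So $\Theta\geq-E$ there.

The inner boundary occurs only in case (II). There $v(\varepsilon)\leq\ell\leq\theta$. For $y\in H$ we have $|y-2n_j|\geq p^B/2$, which exceeds any fixed power of $\log k$. So Proposition \ref{prop:div} applies with $\ell$ in place of $B$, and $\Theta\geq-E'$ with $E'=O((\log k)^2)$.

Lastly, choose $s_1$ with $v(s_1-y_0)=B+L$ and $v(s_1-y)\leq B+L$ for all $y\in H$. Both triples $(s_1,n_j,B)$ are good. Indeed, (a) follows from $L\leq\delta T'$ and the bound on $|y-2n_j|$ just given, (b) follows from the choice of $B$, and (c) follows from the first paragraph. So $\Theta(s_1)\leq E$.

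Thus $\Theta$ is constant on a set that contains $s_1$ and $\Omega_T$. Letting $\theta$ vary, the theory of Newton polygons gives both independence statements. At $s_1$, with $\theta=T$, the condition $-v(\lambda)\leq T$ says that $\alpha_1\leq v(a)\leq\alpha_2$. By Theorem \ref{thm:polygon}, there are $2d(n_2-n_1)+O(B+T-T')$ such eigenvalues.
\end{proof}

Taking $a=a(x)$ makes $A$ and $\lambda$ functions on $\mathcal C(\Omega_T)$. A point over $y_0$ with $A^2=1$ has slope $h$, so it is a classical cuspform. It is $p$-new, because the $U_p$-eigenvalue of an old cuspform has complex absolute value $p^{(k-1)/2}$. Conversely, $A^2=1$ at every $p$-new $f$ of weight $k$, and the weight map is \'etale there. Hence $\lambda$ is a morphism $\mathcal C(\Omega_T)\to\mathbf P^1$. By \eqref{eq:GS},
\begin{equation}\label{eq:lambdaf}
\lambda(f)=A(f)\Bigl(\Li_f+2\sum_{y\in H}\frac{e(y)}{y_0-y}\Bigr),
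\end{equation}
and the sum has valuation at least $-\ell$. Proposition \ref{prop:lambda} and Lemma \ref{lem:model}(2) now give the following.
\begin{quote}
$(\ast)$ On a connected subspace of $\mathcal C(\Omega_T)$, either $-v(\lambda)\leq T$ everywhere, or $-v(\lambda)\geq T+2$ everywhere, or $v(\lambda)$ is constant.
\end{quote}

\begin{theorem}\label{thm:new}
Let $k$ be large, with $k-1\in\mathcal G$. Let $f$ be a $p$-new eigenform of weight $k$ with $-v(\Li_f)\leq T_k+k^{1/3}$. If $k$ is typical, or if $-v(\Li_f)\geq C_2(\log k)^2+1$, then
\[
\CSf(f)=\max\left(\floor{\log_ph},\ -v(\Li_f)\right).
\]
\end{theorem}
\begin{proof}
Put $T_f=-v(\Li_f)$. Suppose first that $T_f>\ell$, and take $T=\max(\ell,T_f-1)$. By \eqref{eq:lambdaf}, $-v(\lambda(f))=T_f$, which lies in $(T,T+2)$. Let $r>T$. On the connected component of $f$ over $D(y_0,r)$, we have $v(\eta)=h$ and, by $(\ast)$,
\begin{equation}\label{eq:hyperbola}
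v(A^{-1}-A)=v(\varepsilon)-T_f.
\end{equation}
So a point of this component has slope $h$ if and only if $v(\varepsilon)\geq T_f$. With Lemma \ref{lem:onto}, this gives $\CSf(f)=T_f$.

Now suppose that $T_f\leq\ell$, and take $T=\ell$. Then $-v(\lambda)\leq\ell$ on the connected component of $f$ over $\Omega_T\cap D(y_0,\ell)$. So $v(A)=0$ there, and the slope is $v(\eta)$. This equals $h$ where $v(\varepsilon)>\ell$. It equals $h+1$ where $v(s-y)=\ell+1$, for the point $y=y_0+(p-1)p^\ell$ of $H$. Lemma \ref{lem:onto} gives $\CSf(f)=\ell$.
\end{proof}

For $p\geq5$ the condition $k-1\in\mathcal G$ is empty. For $p=2,3$, letting $M\to\infty$ shows that \eqref{i:main} holds on a set of weights of density one.

\begin{theorem}\label{thm:unram}
In the situation of Theorem \ref{thm:new}, suppose that $-v(\Li_f)>\floor{\log_ph}$. Then
\[
\CS(f)\geq-v(\Li_f)+2v(2).
\]
Equality holds unless some other $p$-new point $f'$ of weight $k$, with the same $a_p$ and the same residual representation, satisfies $v(\Li_{f'}-\Li_f)>v(\Li_f)$.
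\end{theorem}
\begin{proof}
Keep the notation of the previous proof, and choose the square root so that $A(f)=1$. Suppose that a constant slope family through $f$ maps isomorphically to $D(y_0,r)$. Then $r\geq T_f$, and $A$ maps this disc onto a disc containing $1$. By \eqref{eq:hyperbola}, the image omits $-1$. So $v(A-1)>v(2)$, whence $v(A^{-1}-A)>2v(2)$. Now \eqref{eq:hyperbola} gives $r>T_f+2v(2)$.

Conversely, let $T<r_0<T_f$ and $r>T_f+2v(2)$. Let $U_0$ and $U$ be the connected components of $f$ over $D(y_0,r_0)$ and $D(y_0,r)$. They are finite and flat over these discs, by \eqref{eq:hyperbola} and Lemma \ref{lem:onto}. The function $\lambda/\lambda(f)$ has valuation zero on $U_0$. The coefficients of its characteristic polynomial are thus bounded by $1$ on $D(y_0,r_0)$, and so they have constant reduction on $D(y_0,r)$. The reduction of $\lambda/\lambda(f)$ therefore takes finitely many values on the connected affinoid $U$. Hence it is identically $1$.

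Also, $v(A^2-1)>2v(2)$ on $U$. So exactly one of $v(A\pm1)$ exceeds $v(2)$ at each point, and by connectedness it is $v(A-1)$. By \eqref{eq:lambdaf}, every point of $U$ over $y_0$ is then a $p$-new $f'$ with the properties in the statement. If $f$ is the only one, then $U$ has degree one over $D(y_0,r)$, and $\CS(f)\leq r$.
\end{proof}

\begin{remark}
For odd $p$, the equality says that \cite[Theorem 4.3]{Ber} is sharp for $f$. For $p=2$, Theorem \ref{thm:unram} improves that bound by one.
\end{remark}

\section{Gouv\^ea--Mazur multiplicities}\label{sec:GM}

Let $\nu_k(T)$ be the number of $p$-new eigenforms of weight $k$ with $-v(\Li_f)\leq T$, counted with their multiplicities in $S_k(\Gamma_1(N)\cap\Gamma_0(p))$. Bergdall's Question 9.1 and Conjecture 9.2 in \cite{Ber} concern the multiplicity of the slope $h=(k-2)/2$ in weight $k+(p-1)p^j$. The conjecture, made for $N=1$ and $3\leq p\leq11$, predicts $\nu_k(j)$ for $j>\ell$ and zero for $j\leq\ell$. We prove the first prediction for all $p$ and $N$ in the range below. We do not address the second.

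\begin{theorem}\label{thm:GM}
Let $k$ be large, with $k-1\in\mathcal G$, and let $j\leq T_k+k^{1/3}$ be an integer. Suppose that $j\geq C_2(\log k)^2$, or that $k$ is typical and $j>\ell$. If $k'>k$, $k'\equiv k\bmod p-1$ and $v(k'-k)=j$, then the slope $h$ has multiplicity $\nu_k(j)$ in $M_{k'}(\Gamma_1(N)\cap\Gamma_0(p))$.
\end{theorem}
\begin{proof}
Let $T$ be as in (I) or (II), and let $r\geq T$ with $r>\ell$. By $(\ast)$, the locus $U$ where $-v(\lambda)\leq T$ is a union of connected components of $\mathcal C(D(y_0,r))$. It has slope $h$, so it is finite over the disc. The corresponding summand of the module of overconvergent forms is finite projective. By \eqref{eq:lambdaf}, its rank at $y_0$ is $\nu_k(T)$.

Take $r=T=j$. Where $v(\varepsilon)=j$, a point lies in $U$ if and only if its slope is $h$. In weight $k'$, the overconvergent forms of slope $h$ are classical \cite{Col}.
\end{proof}

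We end by justifying two assertions from the introduction. They follow from a count of the kind predicted in \cite{BP24}, and proved in \cite{An} in the very generic case.

\begin{proposition}
Let $k$ be large, with $k-1\in\mathcal G$.
\begin{enumerate}
\item At most $O(\log k)$ of the $p$-new eigenforms of weight $k$ violate \eqref{i:range}.
\item If $N\geq4$ and $k$ is typical, then some $p$-new $f$ of weight $k$ has $\CSf(f)=\floor{\log_ph}$.
\end{enumerate}
In particular, for $N\geq4$ and $c>1$, the left side in Theorem \ref{thm:slope} cannot be replaced by $\floor{\log_p(ch)}$.
\end{proposition}
\begin{proof}
In (1) we may raise the level, so assume $N\geq4$. Let $\rho_1\geq2$ be the rank of the free group $\Gamma_1(N)$. Take $y\in\Sigma$ larger than $y_0$ and $p$-adically very close to it. Since $H^0(\Gamma,V_y)=0$, we may subtract the count of Proposition \ref{prop:lambda} for $\mathsf F_0$ from that for $\mathsf F_1$, and interpret the difference by \eqref{eq:ES}. Each cusp form occurs twice in \eqref{eq:ES}, and each occurrence gives two eigenvalues $\pm a$. The Eisenstein series do not have slope $h$. With the first paragraph of the previous proof, we get
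\[
\nu_k(T)=(p+1)(\rho_1-1)T'+O(B+T-T').
\]
The $p$-new subspace has dimension $(p+1)(\rho_1-1)T_k+O(1)$. Taking $T=T_k$ proves (1). Taking $T=\ell$ gives $\nu_k(\ell)>0$ for typical $k$, so Theorem \ref{thm:new} proves (2).

Finally, let $c>1$. For every large $m$, there is a typical $k$ with $k-1\in\mathcal G$ and $p^m/c<h<p^m$. The form given by (2) then has $\CSf(f)\leq m-1<\floor{\log_p(ch)}$.
\end{proof}

\end{document}
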